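\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage{hyperref}

\title{A Kan--Thurston Theorem for Stable $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N60, 55P42, 19D55, 20J05, 18N40}
\keywords{stable $\infty$-category, Bousfield localization, acyclic group, local system, dualizable category, stable homology}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\PrL}{\mathbf{Pr}^{L}_{st}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
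\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
Kan and Thurston showed that every connected space has the homology of a discrete group. It is proved here that discrete groups also present all stable homotopy theories: every presentable stable $\infty$-category is a Bousfield localization of the category of spectra with an action of a discrete acyclic group. The dualizable stable categories are exactly the retracts of these categories of group actions. Every ring spectrum is the ring of equivariant endomorphisms of a spectrum with a group action, and the derived category of every rational dg algebra embeds in that of a rational group algebra. The unstable analogue is false. So is the integral one: no complex of modules over an integral group ring has the field $\Fp$ as its graded ring of self-extensions.
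\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Presentations of stable homotopy theories.}
To present a homotopy theory is to write it as a localization of a category of diagrams. Dugger proved that every combinatorial model category has a presentation \cite{Du}. In the stable case, every presentable stable $\infty$-category is a localization of $\Fun(I,\Sp)$ for a small $\infty$-category $I$ \cite[Proposition~1.4.4.9]{HA}. There are related descriptions by modules over spectral categories \cite{SS} and, for algebraic triangulated categories, by modules over dg categories \cite{Po}. By the work of Barwick and Kan \cite{BK}, one can take $I$ to be an ordinary category.

How special can $I$ be? For homotopy types, the answer has been known for a long time. Every connected space is the classifying space of a discrete monoid \cite{McD}, a fact revisited through derived localization in \cite{CHL}. If acyclic maps are inverted, a discrete group is enough \cite{KT}. This paper deals with the corresponding problem one categorical level higher.
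\begin{quote}
Can every stable homotopy theory be presented by a discrete group?
\end{quote}
To our knowledge this problem was unanswered, although we know of no source stating it as a formal conjecture. The theorem of Kan and Thurston settles it for the categories of local systems on a connected space, and hence for their localizations. It does not cover the category of arrows of spectra, let alone the modules over an arbitrary ring spectrum. The difficulty is that a group supplies only invertible operators, which have to encode all the non-invertible maps together with their higher coherences.

\subsection{The known facts about large linear groups.}
Two classical facts lie behind the solution. The first one is that the general linear group of a ring with infinite sums is acyclic \cite{Wa}. The second one is that stable $K$-theory agrees with topological Hochschild homology \cite{DM} \cite{DGM}. In the form given to it by Scorichenko \cite{Sc} (see \cite[Section~5.2]{Dj}), it says that the stable homology of general linear groups with polynomial coefficients is computed by functor homology. For such coefficients, the isomorphisms of an additive category therefore see as much as all its maps.

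We need a version of the second fact for additive $\infty$-categories, and we claim no novelty for its underlying principle. A short direct proof of this version is given, so that no comparison of trace maps is required. Two of its ingredients come from earlier work. The use of a category of retractions to compute stable homology is the method of Djament and Vespa \cite{DV}. The passage from a trace relation to a coend, by means of the categories $\Fun([n],\A)$, follows Harpaz, Nikolaus and Saunier \cite{HNS}.

\subsection{Presentation of this paper.}
The main result is Theorem~\ref{main}. For every presentable stable $\infty$-category $\C$, there exist a discrete acyclic group $G$ and an object $W$ of $\C$ with a $G$-action such that
\[\hom(W,-):\C\longrightarrow \Sp^{BG}\]
is fully faithful. So $\C$ is a Bousfield localization of $\Sp^{BG}$. In particular, every stable combinatorial model category is Quillen equivalent to a Bousfield localization of the spectra with a $G$-action (Corollary~\ref{model}).

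By a theorem of Lurie, the dualizable stable categories are the retracts of the compactly generated ones \cite[Proposition~D.7.3.1]{SAG}; see \cite{Ra} for a survey. Theorem~\ref{dualizable} sharpens this: they are the retracts of the categories $\Sp^{BG}$.

The result is specific to stable categories and to the base ring. It fails for spaces (Proposition~\ref{unstable}). It remains true with rational coefficients (Corollary~\ref{rational}). It fails with integral coefficients, even when arbitrary small categories are allowed in place of groups (Theorem~\ref{integral}).

The groups produced by the proof are very large. We do not determine when $G$ can be taken finitely presented, nor when the localization can be chosen to preserve compact objects.

\subsection*{Outline of the paper}
Section~\ref{coends} recalls what is needed about coends and introduces the category of retractions. Section~\ref{trace} derives a trace relation from a unipotent automorphism. Section~\ref{telescope} constructs an acyclic space carrying a family of large objects, and computes its twisted homology. Section~\ref{realization} proves the main theorem. Section~\ref{dual} treats dualizable categories, and Section~\ref{linear} treats linear coefficients.

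\subsection*{Preliminaries}
From now on, \emph{category} means $\infty$-category, and we refer to \cite{HTT} \cite{HA} for the general theory. The categories of spaces and of spectra are $\Spc$ and $\Sp$. The sphere spectrum is $\Sph$, and an unadorned tensor product of spectra is taken over $\Sph$. Mapping spaces are written $\Map$ and mapping spectra $\hom$. The maximal subgroupoid of $\A$ is $\A^{\simeq}$.

For a space $B$, let $\Sp^B=\Fun(B^{\op},\Sp)$; recall that $B^{\op}\simeq B$. Thus $\Sp^{BG}$ is the category of spectra with a Borel action of $G$. A space is \emph{acyclic} if it has the integral homology of a point, that is, if $\Sigma^\infty_+B\to\Sph$ is an equivalence. A discrete group $G$ is acyclic if $BG$ is.

Colimit-preserving functors are denoted by $\Fun^L$, and $\PrL$ is the category of presentable stable categories and such functors. A \emph{localization} is a colimit-preserving functor $L:\X\to\C$ between presentable categories whose right adjoint is fully faithful. Localizations are closed under composition. We use two further standard properties, valid for every presentable category $\D$.
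\begin{itemize}
\item[(L1)] Restriction along $L$ is a fully faithful functor $\Fun^L(\C,\D)\to\Fun^L(\X,\D)$ \cite[Proposition~5.5.4.20]{HTT}.
\item[(L2)] The functor $L\otimes\D:\X\otimes\D\to\C\otimes\D$ is a localization. Indeed, $\X\otimes\D$ is the category of limit-preserving functors $\D^{\op}\to\X$ \cite[Proposition~4.8.1.17]{HA}, and the right adjoint of $L\otimes\D$ is composition with the right adjoint of $L$.
\end{itemize}

\section{Coends and retractions}
\label{coends}

Let $\A$ be a small category. The twisted arrow category $\Tw(\A)\to\A\times\A^{\op}$ is the right fibration classified by the mapping space functor. Its objects are the maps $f:y\to x$. A morphism from $f:y\to x$ to $f':y'\to x'$ consists of maps $u:y\to y'$ and $v:x'\to x$ with a homotopy $f\simeq vf'u$. A functor $T:\A^{\op}\times\A\to\Sp$ gives a functor on $\Tw(\A)$ taking $f:y\to x$ to $T(x,y)$. Its colimit is the \emph{coend} $\int^{\A}T$.

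\begin{defn}
The {\rm category of retractions} $\Ret(\A)$ is the full subcategory of $\Tw(\A)$ spanned by the equivalences.
\end{defn}

So the maximal subgroupoid of $\Ret(\A)$ is $\A^{\simeq}$. A morphism $x\to x'$ of $\Ret(\A)$ is a pair $(i,r)$ of maps $i:x\to x'$ and $r:x'\to x$ with a homotopy $ri\simeq\id_x$. It acts on $T(x,x)$ by $T(r,i)$.

\begin{nota}
Let
\[N(\A;T)=\colim_{x\in\A^{\simeq}}T(x,x),\qquad \Lambda(\A;T)=\colim_{x\in\Ret(\A)}T(x,x).\]
The inclusions $\A^{\simeq}\to\Ret(\A)\to\Tw(\A)$ induce maps
\[N(\A;T)\stackrel{\iota}\longrightarrow\Lambda(\A;T)\stackrel{t}\longrightarrow\int^{\A}T .\]
Let $\kappa=t\iota$.
\end{nota}

These spectra and maps are functorial in the pair $(\A,T)$. Here a morphism $(\A,T)\to(\A',T')$ is a functor $f:\A\to\A'$ together with a natural transformation $T\to T'(f-,f-)$.

\begin{nota}\label{simplicial}
For $n\geqslant 0$, let $\A_n=\Fun([n],\A)$ and
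\[T_n(X,Y)=\lim_{(i,j)\in[n]^{\op}\times[n]}T(X_i,Y_j)\simeq T(X_n,Y_0).\]
The first expression shows that $[n]\mapsto(\A_n,T_n)$ is a simplicial pair. Let $N_n=N(\A_n;T_n)$ and $\Lambda_n=\Lambda(\A_n;T_n)$. The maps $\iota$ form a map of simplicial spectra $N_\bullet\to\Lambda_\bullet$.
\end{nota}

We use two standard formulas for coends; see \cite{Ha}, and \cite{HNS} for the first one in the present notation.
\begin{itemize}
\item[(C1)] (Bousfield--Kan formula) There is an equivalence $|N_\bullet|\simeq\int^{\A}T$ which identifies the map $N_0\to|N_\bullet|$ with $\kappa$.
\item[(C2)] (Co-Yoneda lemma) For $\Phi:\A^{\op}\to\Sp$ and $a\in\A$, evaluation is an equivalence
\[\int^{x\in\A}\Phi(x)\otimes\Sigma^\infty_+\Map(a,x)\simeq\Phi(a).\]
\end{itemize}

\begin{nota}
Let $\B$ be another small category. For functors $p,q:\B\to\A$, let
\[T[p,q]=\colim_{b\in\Ret(\B)}T(pb,qb).\]
This is contravariant in $p$ and covariant in $q$. The functor $\Ret(p)$ induces a map
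\[\lambda_p:T[p,p]\longrightarrow\Lambda(\A;T).\]
\end{nota}

\begin{prop}\label{retraction}
Let $(i,r):p\to g$ be a morphism of $\Ret(\Fun(\B,\A))$. Then $\lambda_p\simeq\lambda_g\circ T[r,i]$.
\end{prop}

\begin{proof}
The functors $\Tw$ and $\Ret$ preserve products. Evaluation therefore induces a functor
\[\Ret(\Fun(\B,\A))\times\Ret(\B)\longrightarrow\Ret(\A).\]
Compose it with $T$ and take the colimit over $\Ret(\B)$. We obtain the functor $p\mapsto T[p,p]$ on $\Ret(\Fun(\B,\A))$, together with a cocone to $\Lambda(\A;T)$ whose components are the maps $\lambda_p$.
\end{proof}

\section{The trace relation}
\label{trace}

In this section $\A$ is a small additive category. A functor is \emph{additive} if it preserves finite direct sums. A functor of two variables is \emph{biadditive} if it is additive in each of them. The computations with matrices take place in the homotopy category of spectra.

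\begin{prop}\label{vanishing}
Let $\Psi:\A\to\Sp$ be additive, and let $T(x,y)=\Psi(y)$. Then $\Lambda(\A;T)=0$.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda(\A;T)$. Take $\B=\A$, $p=\id_{\A}$ and $g=p\oplus p$. Then $T[p,p]=\Lambda$, the map $\lambda_p$ is the identity, and $T[g,g]=\Lambda\oplus\Lambda$. Apply Proposition~\ref{retraction} to the two standard retractions $p\to g$. Both components of $\lambda_g$ are then the identity. Apply it next to the diagonal $p\to g$, with the first projection as retraction. This gives $\id_\Lambda=\id_\Lambda+\id_\Lambda$.
\end{proof}

\begin{prop}[Trace relation]\label{tracerel}
Let $T$ be biadditive. Let $\alpha:p\to q$ be a natural transformation between functors $\B\to\A$. Then the two maps
\[\lambda_p\circ T[\alpha,1],\quad\lambda_q\circ T[1,\alpha]\ :\ T[q,p]\longrightarrow\Lambda(\A;T)\]
are homotopic.
\end{prop}

\begin{proof}
Let $g=p\oplus q$. Since $T[-,-]$ is biadditive,
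\[T[g,g]=T[p,p]\oplus T[p,q]\oplus T[q,p]\oplus T[q,q].\]
By Proposition~\ref{retraction} for the standard retractions $p\to g$ and $q\to g$, the components of $\lambda_g$ have the form $(\lambda_p,\mu,\nu,\lambda_q)$.

Consider the map $(1,\alpha):p\to g$, with the first projection as retraction. Proposition~\ref{retraction} gives $\lambda_p=\lambda_p+\mu\circ T[1,\alpha]$ on $T[p,p]$. So
\begin{equation}\label{mu}
\mu\circ T[1,\alpha]=0\quad\hbox{on }T[p,p].
\end{equation}
Consider now the automorphism
\[u=\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}\]
of $g$. Proposition~\ref{retraction} gives $\lambda_g=\lambda_g\circ T[u^{-1},u]$. The composite of $u^{-1}$ with the projection onto $q$ is $(-\alpha,1):g\to q$. The restriction of $u$ to $p$ is $(1,\alpha):p\to g$. Hence the restriction of $T[u^{-1},u]$ to the summand $T[q,p]$ has the components
\[\bigl(-T[\alpha,1],\ -T[\alpha,\alpha],\ 1,\ T[1,\alpha]\bigr).\]
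We obtain
\[\nu=-\lambda_p\circ T[\alpha,1]-\mu\circ T[\alpha,\alpha]+\nu+\lambda_q\circ T[1,\alpha].\]
Finally $\mu\circ T[\alpha,\alpha]=\mu\circ T[1,\alpha]\circ T[\alpha,1]$ vanishes by \eqref{mu}.
\end{proof}

The trace relation involves a single arrow and a single homotopy. It nevertheless controls chains of arrows of any length, because it holds in every additive category.

\begin{prop}\label{constant}
If $T$ is biadditive, then the simplicial spectrum $\Lambda_\bullet$ is constant. In particular, $\Lambda_0\to|\Lambda_\bullet|$ is an equivalence.
\end{prop}

\begin{proof}
Let $e:[n]\to[0]$ be the unique map, let $d:[0]\to[n]$ be the vertex $0$, and let $\theta=de$. We apply Proposition~\ref{tracerel} to the pair $(\A_n,T_n)$, with $\B=\A_n$, $p=\theta^*$ and $q=\id_{\A_n}$. So $pX$ is the constant diagram on $X_0$. Let $\alpha:p\to q$ be the canonical map.

The map $\lambda_q$ is the identity of $\Lambda_n$. The map $T_n[1,\alpha]:T_n[q,p]\to\Lambda_n$ is an equivalence, since $\alpha$ is the identity at the vertex $0$. The endomorphism of $\Lambda_n$ induced by $\theta$ comes from the functor $p$ and from the map $T(X_n,Y_0)\to T(X_0,Y_0)$. It is therefore
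\[\lambda_p\circ T_n[\alpha,1]\circ T_n[1,\alpha]^{-1},\]
which is homotopic to the identity by the trace relation.

Since $ed$ is the identity of $[0]$, the map $e^*:\Lambda_0\to\Lambda_n$ is an equivalence for every $n$. By two-out-of-three, so are all the simplicial structure maps.
\end{proof}

\section{The telescope of a large object}
\label{telescope}

In this section $\C$ is a presentable stable category, and $V$ is an object of $\C$ such that $V\simeq V^{\oplus\N}$.

\begin{nota}\label{notaB}
Let $\A\subset\C$ be the full subcategory of retracts of $V$. Let $M=\A^{\simeq}$, and let $\sigma:M\to M$ be the map $x\mapsto x\oplus V$. Let
\[B=\colim\,\bigl(M\stackrel{\sigma}\longrightarrow M\stackrel{\sigma}\longrightarrow M\longrightarrow\cdots\bigr).\]
\end{nota}

The category $\A$ is essentially small and additive. It is closed in $\C$ under retracts and countable sums. For every $x\in\A$, one has $x\oplus V\simeq V$. Indeed, if $V\simeq x\oplus x'$, then $V\simeq x^{\oplus\N}\oplus x'^{\oplus\N}$.

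\begin{prop}\label{acyclic}
The space $B$ is acyclic, and in particular connected.
\end{prop}

\begin{proof}
The direct sum makes $M$ an $E_\infty$-monoid, and $H_*(B)=H_*(M)[[V]^{-1}]$. Since $[x][V]=[V]$, inverting $[V]$ inverts every element $[x]$ of $\pi_0M$. The group completion theorem \cite{MS} identifies $H_*(M)[(\pi_0M)^{-1}]$ with the homology of the group completion $M^{gp}$. The $E_\infty$-map $\tau:x\mapsto x^{\oplus\N}$ satisfies $\id\oplus\,\tau\simeq\tau$. So the identity of the grouplike $E_\infty$-monoid $M^{gp}$ is null, and $M^{gp}$ is contractible.
\end{proof}

\begin{nota}
Let $F:\Ret(\A)\to\Sp$ be a functor, and let $N(F)=\colim_MF$. The standard retraction $x\to x\oplus V$ is natural in $x\in M$. It gives a map
\[\sigma_F:N(F)\longrightarrow\colim_{x\in M}F(x\oplus V)\longrightarrow N(F).\]
Let $H(F)$ be the colimit of the sequence obtained by iterating $\sigma_F$.
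\end{nota}

The canonical map $\iota:N(F)\to\colim_{\Ret(\A)}F$ satisfies $\iota\sigma_F\simeq\iota$, naturally in $F$. Hence it extends to $H(F)$.

\begin{prop}\label{stable}
The map $H(F)\to\colim_{\Ret(\A)}F$ is an equivalence. Consequently, $\iota$ is surjective on homotopy groups.
\end{prop}

\begin{proof}
Both sides preserve colimits and desuspensions in $F$. We can thus suppose that $F=\Sigma^\infty_+\Map_{\Ret(\A)}(a,-)$ with $a\in\A$. The target is then $\Sph$.

The space $\colim_{x\in M}\Map_{\Ret(\A)}(a,x)$ is the space of retract diagrams $a\to x\to a$ in $\A$. It is equivalent to $M$ by the map $y\mapsto(a\to a\oplus y\to a)$, the inverse being the fibre of the retraction. This equivalence identifies $\sigma_F$ with $\Sigma^\infty_+\sigma$. So $H(F)\simeq\Sigma^\infty_+B$, and the map in question is induced by $B\to *$. It is an equivalence by Proposition~\ref{acyclic}.

Every homotopy class of $H(F)$ comes from some term of the sequence, and each term is mapped to the target by $\iota$. This proves the last assertion.
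\end{proof}

\begin{prop}\label{scorichenko}
Let $T:\A^{\op}\times\A\to\Sp$ be biadditive. Suppose that $\kappa:N(\A;T)\to\int^{\A}T$ is surjective on homotopy groups. Then $t:\Lambda(\A;T)\to\int^{\A}T$ is an equivalence.
\end{prop}

\begin{proof}
By (C1) and Proposition~\ref{constant}, the realization of $N_\bullet\to\Lambda_\bullet$ is a map
\[s:\int^{\A}T\longrightarrow\Lambda(\A;T)\]
such that $s\kappa\simeq\iota$. So $ts\kappa\simeq\kappa$ and $st\iota\simeq\iota$. The map $\kappa$ is surjective on homotopy groups by hypothesis, and so is $\iota$ by Proposition~\ref{stable}. Therefore $s$ and $t$ induce inverse isomorphisms on homotopy groups.
\end{proof}

It remains to express $\Lambda(\A;T)$ by means of a single family of objects over $B$.

\begin{nota}\label{notaW}
Let $V_m=\bigoplus_{j\geqslant m}V$, so that $V_m=V\oplus V_{m+1}$. Define $W_m:M\to M$ by $W_m(x)=x\oplus V_m$. The equivalences $W_m\simeq W_{m+1}\sigma$ assemble these maps into a map
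\[W:B\longrightarrow M\subset\C.\]
\end{nota}

\begin{prop}\label{tails}
Let $T:\A^{\op}\times\A\to\Sp$ be biadditive, and suppose that it preserves countable sums in the second variable. Then the map
\[\colim_{b\in B}T(Wb,Wb)\longrightarrow\Lambda(\A;T)\]
induced by $W$ is an equivalence.
\end{prop}

\begin{proof}
Consider the three sequences of spectra
\[P_m=\colim_{x\in M}T(x,x),\quad P'_m=\colim_{x\in M}T(W_mx,x),\quad P''_m=\colim_{x\in M}T(W_mx,W_mx).\]
Their transition maps are induced by $\sigma$, by the retraction $x\to x\oplus V$, and by the equivalences $W_m\simeq W_{m+1}\sigma$. The colimit of the $P''_m$ is the source of the map under study.

The projection $W_mx\to x$ in the first variable gives a map of sequences $P_m\to P'_m$. The inclusion $x\to W_mx$ in the second variable gives a map of sequences $P'_m\to P''_m$. Their composite is induced by the retraction $x\to W_mx$. So the composite $P_m\to P''_m\to\Lambda(\A;T)$ is homotopic to $\iota$. By Proposition~\ref{stable}, it induces an isomorphism
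\[\colim_m\pi_*P_m\cong\pi_*\Lambda(\A;T).\]
It now suffices to show that the two sequences of cofibres have zero colimit.

The cofibre of $P_m\to P'_m$ is $\colim_{x\in M}T(V_m,x)$. Its transition map is the composite of two commuting maps. One comes from the inclusion $V_{m+1}\to V_m$. The other one is $\sigma_F$ for the functor $F(x)=T(V_m,x)$. Now $H(F)=0$ by Proposition~\ref{stable} and Proposition~\ref{vanishing}. So every homotopy class is killed by an iterate of the second map, and hence by an iterate of the transition map.

The cofibre of $P'_m\to P''_m$ is $\colim_{x\in M}T(W_mx,V_m)$. Its transition map is again the composite of two commuting maps. One comes from $\sigma$, and the other one from the projection $V_m\to V_{m+1}$. For every $z\in\A$, the colimit along these projections is
\[\colim_l T(z,V_l)\simeq\colim_l\bigoplus_{j\geqslant l}T(z,V)=0.\]
Since colimits commute with colimits, every homotopy class is killed by an iterate of the second map, and hence by an iterate of the transition map.
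\end{proof}

\section{Realizing stable categories by group actions}
\label{realization}

A functor $W:B\to\C$ from a space to a presentable stable category determines an adjunction
\[L_W:\Sp^B\rightleftarrows\C:R_W,\qquad L_W(Y)=\colim_{b\in B}Y(b)\otimes Wb,\qquad R_W(X)(b)=\hom(Wb,X).\]

\begin{prop}\label{compact}
Let $\C$ be a compactly generated stable category. Let $\mathcal{P}$ be a set of compact generators, closed up to equivalence under suspension and desuspension. Let $V=\bigoplus_{c\in\mathcal{P}}c^{\oplus\N}$, and let $W:B\to\C$ be as in Notation~\ref{notaB} and Notation~\ref{notaW}. Then $L_W$ is a localization.
\end{prop}

\begin{proof}
We must show that the counit $L_WR_W(X)\to X$ is an equivalence for every $X\in\C$. This can be checked after applying $\hom(c,-)$ with $c\in\mathcal{P}$. Let
\[T(x,y)=\hom(x,X)\otimes\hom(c,y)\qquad(x,y\in\A).\]
Since $c$ is compact, $\hom(c,-)$ preserves colimits and tensors with spectra. So $T$ is biadditive and preserves countable sums in $y$, and the map to be studied is the composite
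\begin{equation}\label{composite}
\colim_{b\in B}T(Wb,Wb)\longrightarrow\Lambda(\A;T)\stackrel{t}\longrightarrow\int^{\A}T\stackrel{\gamma}\longrightarrow\hom(c,X),
\end{equation}
where $\gamma$ is induced by composition. The first map is an equivalence by Proposition~\ref{tails}.

Let us show that $\gamma$ is an equivalence. Naturally in $y$, one has
\[\hom(c,y)\simeq\colim_k\Psi_k(y),\qquad\Psi_k(y)=\Sigma^{-k}\Sigma^\infty\Map(\Sigma^{-k}c,y).\]
The objects $0$ and $\Sigma^{-k}c$ belong to $\A$. For $a\in\A$, the functor $\Sigma^\infty\Map(a,-)$ is the cofibre of $\Sigma^\infty_+\Map(0,-)\to\Sigma^\infty_+\Map(a,-)$. Since $\hom(0,X)=0$, formula (C2) shows that composition induces an equivalence
\[\int^{x\in\A}\hom(x,X)\otimes\Psi_k(x)\simeq\Sigma^{-k}\hom(\Sigma^{-k}c,X)\simeq\hom(c,X)\]
for each $k$. The claim follows by passing to the colimit.

The restriction of $\gamma\kappa$ to $T(c,c)=\hom(c,X)\otimes\hom(c,c)$ has a section, given by the identity of $c$. So $\kappa$ is surjective on homotopy groups, and $t$ is an equivalence by Proposition~\ref{scorichenko}. Thus all three maps of \eqref{composite} are equivalences.
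\end{proof}

The passage from spaces to discrete groups rests on the following classical result. The formulation by homotopy fibres is equivalent to the original one, which uses homology with local coefficients \cite{HH}.

\begin{thm}[Kan--Thurston \cite{KT}]\label{KT}
For every connected space $B$, there exist a discrete group $G$ and a map $f:BG\to B$ whose homotopy fibres are acyclic.
\end{thm}

We can now answer the question of the introduction.

\begin{thm}\label{main}
Let $\C$ be a presentable stable category. There exist a discrete acyclic group $G$ and a functor $W:BG\to\C$ such that $L_W:\Sp^{BG}\to\C$ is a localization. Equivalently, $\hom(W,-):\C\to\Sp^{BG}$ is fully faithful.
\end{thm}

\begin{proof}
By \cite[Proposition~1.4.4.9]{HA}, there is a localization $\C'\to\C$ with $\C'=\Fun(I,\Sp)$ for a small category $I$. The category $\C'$ is compactly generated. Proposition~\ref{compact} provides a localization $\Sp^B\to\C'$, and $B$ is acyclic by Proposition~\ref{acyclic}.

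Choose $f:BG\to B$ as in Theorem~\ref{KT}. Since $B$ and the fibres of $f$ are acyclic, $G$ is acyclic. Let $f_!$ be the left adjoint of $f^*:\Sp^B\to\Sp^{BG}$. At a point $b\in B$ with fibre $F_b$, the counit $f_!f^*Y\to Y$ is the map
\[\Sigma^\infty_+F_b\otimes Y(b)\longrightarrow Y(b),\]
which is an equivalence. So $f_!$ is a localization, and so is the composite
\[\Sp^{BG}\longrightarrow\Sp^B\longrightarrow\C'\longrightarrow\C.\]
Every colimit-preserving functor $\Sp^{BG}\to\C$ has the form $L_W$, where $W$ is its restriction along the stable Yoneda functor $BG\to\Sp^{BG}$.
\end{proof}

\begin{cor}\label{embedding}
Every small stable category admits an exact fully faithful functor to $\Sp^{BG}$ for some discrete acyclic group $G$. Every $E_1$-ring spectrum is the endomorphism ring of an object of some $\Sp^{BG}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to the Ind-completion in the first case. In the second case, apply it to the category of right modules, and take the image of the free module of rank one.
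\end{proof}

\begin{cor}
With $G$ and $W$ as in Theorem~\ref{main}, evaluation at $W$ is a fully faithful functor $\Fun^L(\C,\D)\to\Fun(BG,\D)$ for every presentable stable category $\D$.
\end{cor}

\begin{proof}
Use (L1) and the equivalence $\Fun^L(\Sp^{BG},\D)\simeq\Fun(BG,\D)$.
\end{proof}

\begin{cor}\label{model}
Let $\mathcal{M}$ be a stable combinatorial model category. There is a discrete acyclic group $G$ such that $\mathcal{M}$ is connected by a zig-zag of Quillen equivalences to a left Bousfield localization of the projective model category of symmetric spectra with a $G$-action.
\end{cor}

\begin{proof}
By \cite{Du}, we can suppose $\mathcal{M}$ simplicial. Its underlying category $\C$ is presentable and stable. By Theorem~\ref{main} and \cite[Proposition~5.5.4.2]{HTT}, it is the localization of some $\Sp^{BG}$ at a set of maps. The projective model category of the statement is combinatorial, simplicial and left proper, and it presents $\Sp^{BG}$. Its Bousfield localization at representatives of these maps therefore exists and presents $\C$. Two combinatorial simplicial model categories with equivalent underlying categories are connected by a zig-zag of Quillen equivalences \cite[Remark~A.3.7.7]{HTT}.
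\end{proof}

Stability cannot be dropped, even if $BG$ is replaced by an arbitrary space.

\begin{prop}\label{unstable}
There is no space $B$ with a localization $L:\Fun(B^{\op},\Spc)\to\Fun([1],\Spc)$.
\end{prop}

\begin{proof}
Suppose that $L$ exists. Let $W^0_b\to W^1_b$ be the image of the presheaf represented by $b\in B$. A localization preserves the terminal object, and the terminal presheaf is the colimit of the representable ones. So $\colim_BW^0$ and $\colim_BW^1$ are both contractible. These are the total spaces of two fibrations over $B$, with fibres $W^0_b$ and $W^1_b$. Hence $W^0_b\to W^1_b$ is an equivalence for every $b$. Every arrow in the image of $L$ is a colimit of these arrows, and is therefore an equivalence. This contradicts the essential surjectivity of $L$.
\end{proof}

\section{Dualizable categories}
\label{dual}

The embedding of Theorem~\ref{main} preserves limits. When $\C$ is dualizable in $\PrL$, there is also an embedding which preserves colimits and which is split.

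\begin{thm}\label{dualizable}
For a presentable stable category $\C$, the following conditions are equivalent.
\begin{enumerate}
\item The category $\C$ is dualizable.
\item The category $\C$ is a retract in $\PrL$ of $\Sp^B$ for some space $B$.
\item There exist a discrete acyclic group $G$ and a fully faithful colimit-preserving functor $\C\to\Sp^{BG}$ having a colimit-preserving left inverse.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(3)\Rightarrow(2)$ is clear. The category $\Sp^B$ is compactly generated, so $(2)\Rightarrow(1)$ by \cite[Proposition~D.7.3.1]{SAG}.

Suppose (1), and let $\C^\vee$ be the dual of $\C$. By Theorem~\ref{main}, there is a localization $L:\Sp^{BG}\to\C^\vee$ with $G$ acyclic. One has $\Fun^L(\C^\vee,\X)\simeq\X\otimes\C$, naturally in $\X\in\PrL$. By (L2), composition with $L$ is therefore an essentially surjective functor
\[\Fun^L(\C^\vee,\Sp^{BG})\longrightarrow\Fun^L(\C^\vee,\C^\vee).\]
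So there is a colimit-preserving functor $s:\C^\vee\to\Sp^{BG}$ with $Ls\simeq\id$. Now apply $\Fun^L(-,\Sp)$. The functor
\[L^*:\C\simeq\Fun^L(\C^\vee,\Sp)\longrightarrow\Fun^L(\Sp^{BG},\Sp)\simeq\Sp^{BG}\]
preserves colimits and is fully faithful by (L1). The functor $s^*$ is a colimit-preserving left inverse.
\end{proof}

\section{Linear coefficients}
\label{linear}

For an ordinary ring or a dg algebra $R$, let $D(R)$ be its unbounded derived category. For a commutative ring $k$, one has $\Sp^{BG}\otimes D(k)\simeq D(kG)$.

\begin{cor}\label{rational}
Let $k$ be a commutative ring, and let $\C_0$ be a presentable stable category. There is a $k$-linear localization $D(kG)\to\C_0\otimes D(k)$ with $G$ discrete and acyclic.

In particular, every $\Q$-linear presentable stable category is a localization of some $D(\Q G)$. For every dg algebra $R$ over $\Q$, the category $D(R)$ embeds fully faithfully in some $D(\Q G)$, and $R$ is the derived endomorphism algebra of a complex of $\Q G$-modules.
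\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{main} and (L2). The Eilenberg--Mac Lane spectrum of $\Q$ is an idempotent algebra. So $\C\simeq\C\otimes D(\Q)$ for every $\Q$-linear $\C$, and the other assertions follow.
\end{proof}

One might expect every $\Z$-linear category to be a localization of some $D(\Z G)$. This is false, and the obstruction is the nilpotence of a class in topological Hochschild cohomology. We write $\Fp$ and $\Z$ for the corresponding ring spectra, and $\Fp^e=\Fp\otimes\Fp$. The next proposition is well known. In terms of Mac Lane cohomology, it is contained in \cite{FLS}.

\begin{prop}\label{nilpotent}
Every element $o\in\pi_{-2}\hom_{\Fp^e}(\Fp,\Fp)$ satisfies $o^p=0$ for the composition product.
\end{prop}

\begin{proof}
By the theorem of Hopkins and Mahowald, $\Fp$ is the Thom spectrum of a double loop map defined on $\Omega^2S^3$. The Thom isomorphism is then an equivalence of $E_2$-rings $\Fp^e\simeq\Fp\otimes\Sigma^\infty_+\Omega^2S^3$; see \cite{AB} for both facts. So the $\Fp^e$-modules are the local systems of $\Fp$-modules on $\Omega S^3$. There is only one module whose homotopy is $\Fp$ concentrated in degree $0$. Hence the bimodule $\Fp$ corresponds to the constant local system, and its graded endomorphism ring is $H^*(\Omega S^3;\Fp)$. This is a divided power algebra on a class of degree $2$.
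\end{proof}

\begin{thm}\label{integral}
Let $\D$ be a presentable stable category, let $Y$ be a $\Z$-module in $\D$, and let $p$ be a prime. Then $\pi_*\hom_{\Z}(Y,Y)$ is not isomorphic to $\Fp$ concentrated in degree $0$.
\end{thm}

\begin{proof}
Suppose the contrary. Then $E=\hom_\Z(Y,Y)$ is equivalent to $\Fp$ as an $E_1$-algebra over $\Z$. Its action on $Y$ makes $Y$ an $\Fp$-module in $\D$, compatibly with the given $\Z$-module structure. So $P=\hom_{\D}(Y,Y)$ is an $\Fp^e$-module. Let $A=\hom_{\Fp}(Y,Y)$. The bar resolution and a change of rings give
\[A\simeq\hom_{\Fp^e}(\Fp,P),\qquad E\simeq\hom_{\Z\otimes\Z}(\Z,P)\simeq\hom_{\Fp^e}(\Fp\otimes_\Z\Fp,P).\]
The forgetful map $A\to E$ is induced by the multiplication $\Fp\otimes_\Z\Fp\to\Fp$.

The bimodule $\Fp\otimes_\Z\Fp$ has the homotopy group $\Fp$ in degrees $0$ and $1$, and no other. Its Postnikov tower is thus a cofibre sequence of $\Fp^e$-modules
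\[\Fp\otimes_\Z\Fp\longrightarrow\Fp\stackrel{o}\longrightarrow\Sigma^2\Fp.\]
Applying $\hom_{\Fp^e}(-,P)$, we obtain a fibre sequence
\[\Sigma^{-2}A\stackrel{o^*}\longrightarrow A\longrightarrow E.\]
The right-hand map preserves the identity of $Y$, which generates $\pi_*E$. So it is surjective on homotopy groups. Therefore $o^*$ is injective on $\pi_*A$, and $\pi_*A\neq0$. But $(o^*)^p=0$ by Proposition~\ref{nilpotent}, a contradiction.
\end{proof}

\begin{cor}
Let $I$ be a small category. There is no exact fully faithful functor from $D(\Fp)$ to $\Fun(I,D(\Z))$. In particular, for every group $G$, no complex $Y$ of $\Z G$-modules has $\Ext^*_{\Z G}(Y,Y)\cong\Fp$ concentrated in degree $0$, and $D(\Fp)$ is not a localization of $D(\Z G)$.
\end{cor}

\begin{proof}
The category $\Fun(I,D(\Z))$ is the category of $\Z$-modules in $\D=\Fun(I,\Sp)$. The image of $\Fp$ under an exact fully faithful functor would contradict Theorem~\ref{integral}. The assertions about $G$ are the case $I=BG$.
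\end{proof}

So $D(\Fp)$ can be presented by a group acting on spectra, by Theorem~\ref{main}, but not by a group acting on complexes of abelian groups.

\end{document}
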